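\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Top}{\mathsf{Top}_*}
\newcommand{\SymSeq}{\mathsf{SymSeq}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\AlgO}{\mathsf{Alg}_{\mathcal{O}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\DeclareMathOperator{\Map}{Map}
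\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator*{\colim}{colim}

\title[Multilinear operations and derivatives of the identity]{Multilinear operations and the derivatives of the identity in structured ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Clark, in two steps: (i) we show that the Goodwillie derivatives of the identity on a pointed compactly generated $\infty$-category form the endomorphism operad of a single explicit tower, and (ii) we show that for algebras over a reduced operad $\cO$ in spectra this operad is equivalent to $\cO$.

Apart from formal properties of symmetric monoidal $\infty$-categories, the proof uses only the Yoneda lemma, Goodwillie's description of derivatives by cross effects, and the formula for a free algebra.
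\end{abstract}

\maketitle

\section{Introduction}

Ching \cite{Ching-bar} showed that the Goodwillie derivatives of the identity on based spaces form an operad, and the same is now known for a large class of homotopy theories \cite{Ching-Day, BB-chain}. A basic test for any such structure is the category $\AlgO$ of algebras over an operad $\cO$ in spectra. Here the $n$-th derivative of the identity is $\cO[n]$, by work of Harper-Hess \cite{HH} and Pereira \cite{Per}, and it was conjectured (see Arone-Ching \cite{AC-chain}) that an intrinsic operad structure on the derivatives should recover that of $\cO$. Clark \cite[Theorem 1.1]{Clark} proved this when each $\cO[n]$ is $(-1)$-connected. We give a short proof, which has no use for that hypothesis.

\begin{theorem}\label{main}
Let $\cO$ be an operad in spectra with $\cO[0]=*$.
\begin{enumerate}[label=(\alph*)]
\item The symmetric sequence $\partial_*\Id_{\AlgO}$ carries a natural highly homotopy coherent operad structure.
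\item With this structure, there is an equivalence $\cO\simeq\partial_*\Id_{\AlgO}$ of highly homotopy coherent operads.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section \ref{sec:a} and part (b) in Section \ref{sec:b}.

\subsection{Remark on the statement}
As in \cite[\S 1.2]{Clark}, the word \emph{natural} asks for a structure that is defined intrinsically and is not transported from $\cO$. Ours is defined for every pointed compactly generated $\infty$-category $\sC$. Its only input is $\sC$ together with the object at which the derivatives are evaluated. It is also compatible with maps of operads (Remark \ref{rem:natural}).

A \emph{highly homotopy coherent operad} is an $A_\infty$-monoid for the composition product. Clark encodes such monoids by colored operads with levels. We take them to be associative algebras in the monoidal $\infty$-category of symmetric sequences. Remark \ref{rem:strict} recalls the translation to point-set operads.

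\subsection{Outline of the argument}
Let $x\in\sC$ be compact and put $G=\Map(x,-)$. By the Yoneda lemma, the cross effect $\cro_nG(\Sigma^kx,\dots,\Sigma^kx)$ is the space of natural operations
\[ \Omega^kG\wedge\cdots\wedge\Omega^kG\to G .\]
As $k$ varies these spaces form a prespectrum, and Goodwillie's formula says that the associated spectrum is $\partial_n\Id_{\sC}$. To compose such operations coherently, we consider the tower
\[ P=\big(\,y(G)\leftarrow \Sigma\, y(\Omega G)\leftarrow \Sigma^2 y(\Omega^2G)\leftarrow\cdots\big), \]
where $y$ is the Yoneda functor into presheaves of spectra. The spectrum of maps of pro-objects from $P^{\otimes n}$ to the $l$-th stage of $P$ is obtained by looping the prespectrum $l$ times and then suspending the resulting spectrum $l$ times. It is therefore $\partial_n\Id_{\sC}$ for every $l$. So the derivatives form the endomorphism operad of $P$, which is (a).

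When $\sC=\AlgO$ we have $G=\Oi U$, where $U$ is the forgetful functor. The operad $\cO$ acts on $U$, and a formal lemma transfers this action to $P$. Inspecting a free algebra shows that the resulting map $\cO\to\End(P)$ is an equivalence, which is (b).

\subsection{Relation to earlier work}
We know of three earlier proofs, in differing frameworks. Clark \cite{Clark} uses the $\mathsf{TQ}$-resolution of the identity, connectivity estimates for it, and a box product pairing on a cosimplicial model. Blans-Blom \cite{BB-product} treat operads with $\cO[1]\simeq S$. Their deduction is brief, but it rests on the functor of $(\infty,2)$-categories constructed in their proof of the chain rule \cite{BB-chain}.

The third proof, due to Ching \cite{Ching-Day}, is the closest to ours and likewise needs no connectivity hypothesis. He shows that $\partial_n$ is a Day convolution power of $\partial_1$, and then that the derivatives of any functor are spectra of natural transformations between such constructions. This exhibits $\partial_*\Id$ as a coendomorphism operad, which he computes for operadic algebras by a further argument. From his paper we take the idea of using an endomorphism operad, the tower $\{\Sigma^k\Si\Omega^kG\}$, and Lemma \ref{lem:yoneda} (which extends a result of Arone-Ching \cite{AC-cross}). The idea of composing multilinearized cross effects also appears in Yeakel \cite{Yeakel}.

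We make two changes to Ching's approach. First, we form the tower in presheaves rather than in functors $\sC\to\Spt$. Its endomorphisms can then be read off from the Yoneda lemma, so neither of his two structure theorems is needed. Second, we compare with $\cO$ through the endomorphism operad of a morphism, a standard device for transferring algebra structures (see, e.g., Berger-Moerdijk \cite{BM}). We assume no result of \cite{Clark, Ching-Day, BB-chain, BB-product}, and we make no claim about how the various structures compare for general $\sC$.

\subsection{Organization of the paper}
Sections 2 and 3 collect what we need about operads and about derivatives. Section 4 constructs the tower $P$, and Section 5 proves Theorem \ref{main}.

\section{Operads, algebras and endomorphisms}

We work with $\infty$-categories as in Lurie \cite{HA}, so all constructions are derived. We write $\Top$ for pointed spaces and $(\Spt,\otimes,S)$ for spectra. Mapping spaces are denoted $\Map$ and mapping spectra $\map$. A \emph{tensor category} is a stable symmetric monoidal $\infty$-category whose product is exact in each variable, and a \emph{tensor functor} is an exact symmetric monoidal functor. In a \emph{presentable} tensor category the product is required to preserve all colimits in each variable.

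Only a set of objects of any category will be used. When a construction (presheaves, $\Ind$ or $\Pro$) requires a small category, we tacitly pass to a small full subcategory which contains these objects and is closed under the relevant finite operations. This does not change their mapping spaces or spectra.

\subsection{Symmetric sequences and operads}\label{sec:operads}
We recall the standard setup from \cite[\S 4.1.2]{Brantner} (see also \cite{BCN}). Under Day convolution, the category $\SymSeq$ of symmetric sequences of spectra is the free presentable tensor category on one object. Thus an object $X$ of a presentable tensor category $\sB$ corresponds to the colimit-preserving tensor functor
\[ \SymSeq\to\sB,\qquad M\mapsto M\circ X=\bigoplus_n\,(M[n]\otimes X^{\otimes n})_{h\Sigma_n}. \]
Composing such functors defines the composition product on $\SymSeq$ and a left action of $(\SymSeq,\circ)$ on $\sB$. By construction, this action commutes with colimit-preserving tensor functors and is objectwise on functor categories.

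A sequence $M$ is \emph{reduced} if $M[0]=*$. From now on, an \emph{operad} is an associative algebra $\cO$ in reduced symmetric sequences, and an \emph{$\cO$-algebra} in $\sB$ is a left $\cO$-module. A map of operads is an equivalence if it is an equivalence of spectra in each arity.

The category $\AlgO$ of $\cO$-algebras in $\Spt$ is pointed and compactly generated. The forgetful functor $U\colon\AlgO\to\Spt$ preserves limits and filtered colimits, and it has a left adjoint $F$ with $UF(Y)=\cO\circ Y$. The functor $U$ is itself an $\cO$-algebra for the objectwise tensor product of functors.

\begin{remark}\label{rem:strict}
A $\Sigma$-cofibrant point-set operad, as considered in \cite{Clark}, determines an operad in the above sense, and its model category of algebras presents $\AlgO$ \cite{Haugseng}. Conversely, operads and equivalences in the above sense can be rectified to strict operads of symmetric spectra and zigzags of weak equivalences \cite{CH}. See \cite{Arakawa} for the agreement of the composition products in these references with ours, and \cite{Mandell} for passing between models of spectra. These comparisons serve only to translate the statement of Theorem \ref{main}.
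\end{remark}

\subsection{Endomorphism operads}\label{sec:end}
For an object $X$ of a presentable tensor category, put
\[ \End(X)[n]=\map(X^{\otimes n},X)\qquad(n\geq1). \]
Evaluation $\End(X)\circ X\to X$ is terminal among maps $M\circ X\to X$ with $M$ reduced. By \cite[\S 4.7.1]{HA}, it follows that $\End(X)$ is an operad acting on $X$, and that $\cO$-algebra structures on $X$ correspond to operad maps $\cO\to\End(X)$. A colimit-preserving tensor functor $L$ makes $LX$ an $\End(X)$-algebra. It therefore induces a map of operads
\[ \End(X)\to\End(LX), \]
given in each arity by applying $L$. Passing to $\Ind$-completions \cite[\S 4.8.1]{HA}, we obtain these operads and maps for arbitrary tensor categories and tensor functors.

\begin{lemma}\label{lem:transfer}
Let $L\colon\sA\to\sB$ be a tensor functor and $f\colon La\to b$ a map in $\sB$. Consider the maps
\[ \End(a)[n]\xrightarrow{\ \alpha_n\ }\map((La)^{\otimes n},b)\xleftarrow{\ \beta_n\ }\End(b)[n] \]
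given by $\alpha_n(g)=f\circ Lg$ and $\beta_n(g)=g\circ f^{\otimes n}$. If $\alpha_n$ is an equivalence for all $n\geq1$, then there is a map of operads $\tau\colon\End(b)\to\End(a)$ with $\alpha_n\circ\tau[n]\simeq\beta_n$.
\end{lemma}

\begin{proof}
The triples $(a',b',La'\to b')$ form a tensor category $\sA\times_{\sB}\Fun(\Delta^1,\sB)$, and its projections to $\sA$ and $\sB$ are tensor functors. The object $(a,b,f)$ therefore gives maps of operads
\[ \End(a)\xleftarrow{\ p\ }\End(a,b,f)\xrightarrow{\ q\ }\End(b). \]
By the description of maps in an arrow category, the square
\[ \xymatrix{
\End(a,b,f)[n]\ar[r]^-{q}\ar[d]_-{p} & \End(b)[n]\ar[d]^-{\beta_n}\\
\End(a)[n]\ar[r]^-{\alpha_n} & \map((La)^{\otimes n},b)
} \]
is a pullback. Hence $q$ is an equivalence, and we take $\tau=pq^{-1}$.
\end{proof}

\subsection{Pro-objects}
If $\sA$ is a tensor category then so is $\Pro(\sA)=\Ind(\sA^{\op})^{\op}$. It contains $\sA$ as a full tensor subcategory, and tensor functors extend to pro-objects \cite[\S 4.8.1]{HA}. For pro-objects given by towers we have $\{a_k\}\otimes\{b_k\}\simeq\{a_k\otimes b_k\}$ and
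\begin{equation}\label{eq:pro}
\map(\{a_k\},\{b_l\})\simeq\lim_l\,\colim_k\,\map(a_k,b_l).
\end{equation}

\section{Cross effects and Goodwillie derivatives}

Fix a pointed compactly generated $\infty$-category $\sC$. Let $\sC^\omega$ be its subcategory of compact objects, fix $x\in\sC^\omega$, and let $n\geq1$.

\subsection{Multilinearization}
The cross effect $\cro_nK(X_1,\dots,X_n)$ of a functor $K$ on $\sC^\omega$ is the total fiber of the cube $T\mapsto K(\bigvee_{i\notin T}X_i)$, where $T\subseteq\{1,\dots,n\}$. It is a symmetric functor of $n$ variables, and is \emph{multireduced}: it vanishes when any variable is $*$.

Applying a multireduced functor $H$ to the pushout squares defining the suspensions $\Sigma X_i$ gives a map $H(X_1,\dots,X_n)\to\Omega^nH(\Sigma X_1,\dots,\Sigma X_n)$. The \emph{multilinearization} of $H$ is
\[ \ml H(X_1,\dots,X_n)=\colim_k\,\Omega^{nk}H(\Sigma^kX_1,\dots,\Sigma^kX_n). \]
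It is \emph{multilinear}, that is, reduced and excisive in each variable. If $H$ is symmetric then so is $\ml H$, with $\Sigma_n$ also permuting the $n$ blocks of loop coordinates.

\begin{lemma}\label{lem:stable}
Let $H\colon(\sC^\omega)^n\to\Top$ and $K\colon(\sC^\omega)^n\to\Spt$ be multireduced. The following unit and counit maps become equivalences after applying $\ml$:
\begin{enumerate}[label=(\roman*)]
\item $H\to\Oi\Si H$;
\item $\Si\Oi K\to K$;
\item $\Sigma\Si\Omega H\to\Si H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X_1,\dots,X_n$. For a multireduced functor to spaces or spectra, put
\[ \Pi_jH=\colim_k\,\pi_{j+nk}H(\Sigma^kX_1,\dots,\Sigma^kX_n)\qquad(j\in\mathbb{Z}). \]
These are the homotopy groups of the multilinearization (for $j\geq 0$ in the case of spaces, where $\ml H$ is naturally a loop space). So it suffices to check that each map is an isomorphism on $\Pi_*$. Note that $\Pi_j\Oi K=\Pi_jK$ and $\Pi_j\Omega H\cong\Pi_{j+1}H$.

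The spaces $Z_k=H(\Sigma^kX_1,\dots,\Sigma^kX_n)$ form a prespectrum with structure maps $\Sigma^nZ_k\to Z_{k+1}$. The map (i) induces the usual isomorphism
\[ \colim_k\,\pi_{j+nk}Z_k\to\colim_k\,\pi_{j+nk}\Si Z_k , \]
whose inverse composes a representative $S^{j+nk+nr}\to\Sigma^{nr}Z_k$ with $\Sigma^{nr}Z_k\to Z_{k+r}$. For (ii), the composite $\Oi K\to\Oi\Si\Oi K\to\Oi K$ is the identity, and its first map is an instance of (i). For (iii), desuspend once. The composite
\[ \Omega H\to\Oi\Si\Omega H\to\Oi\Omega\Si H \]
is the looping of (i), and its first map is again an instance of (i).
\end{proof}

\subsection{The derivatives of the identity}\label{sec:derivatives}
Let $(\Si_{\sC},\Oi_{\sC})$ be the adjunction between $\sC$ and its stabilization $\Spt(\sC)$. We use the following result of Goodwillie \cite[\S\S 2, 3, 6]{Goo}, in the generality of \cite[\S 6.1]{HA}. The $n$-th layer of the Taylor tower of $\Id_{\sC}$ is
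\[ X\mapsto\Oi_{\sC}\big(\Delta_n(\Si_{\sC}X,\dots,\Si_{\sC}X)_{h\Sigma_n}\big) \]
for a symmetric multilinear functor $\Delta_n\colon\Spt(\sC)^n\to\Spt(\sC)$, and there is an equivalence of symmetric functors
\begin{equation}\label{eq:goodwillie}
\Oi_{\sC}\Delta_n(\Si_{\sC}X_1,\dots,\Si_{\sC}X_n)\simeq\ml\cro_n\Id_{\sC}(X_1,\dots,X_n).
\end{equation}
The \emph{$n$-th derivative of the identity}, evaluated at $x$, is the spectrum with $\Sigma_n$-action
\[ \partial_n\Id_{\sC}=\map\big(\Si_{\sC}x,\,\Delta_n(\Si_{\sC}x,\dots,\Si_{\sC}x)\big). \]

For $\sC=\AlgO$ we always take $x=F(S)$. The stabilization is then the category of $\cO[1]$-modules \cite{BasMan, Per}, and $\Si_{\sC}x=\cO[1]$. Thus $\partial_n\Id_{\AlgO}$ is the underlying spectrum of $\Delta_n(\cO[1],\dots,\cO[1])$, in agreement with \cite[Proposition 3.4]{Clark}.

\begin{proposition}\label{prop:formula}
Let $G=\Map(x,-)\colon\sC\to\Top$. There is a $\Sigma_n$-equivariant equivalence
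\[ \partial_n\Id_{\sC}\simeq\ml(\Si\cro_nG)(x,\dots,x). \]
\end{proposition}

\begin{proof}
Consider the two symmetric multilinear functors $(\sC^\omega)^n\to\Spt$ given by
\[ \map\big(\Si_{\sC}x,\,\Delta_n(\Si_{\sC}-,\dots,\Si_{\sC}-)\big)\qquad\text{and}\qquad\ml(\Si\cro_nG). \]
After applying $\Oi$, both become $\ml\cro_nG$. For the first this follows from \eqref{eq:goodwillie}, since $G$ preserves limits and filtered colimits. For the second it is Lemma \ref{lem:stable}(i). Finally, $\Oi$ is an equivalence from multilinear functors with values in $\Spt$ to those with values in $\Top$, by \cite[1.4.2.22]{HA} applied one variable at a time. The same then holds for symmetric multilinear functors.
\end{proof}

\subsection{Cross effects as operations}
Give the categories
\[ \sD=\Fun(\sC^\omega,\Top),\qquad \sE=\Fun(\sC^\omega,\Spt) \]
their objectwise smash products. The functor $\Si\colon\sD\to\sE$ is symmetric monoidal and left adjoint to $\Oi$. For $X\in\sC^\omega$ let $h_X=\Map(X,-)\in\sD$, so that $h_x=G$ and $h_{\Sigma X}=\Omega h_X$.

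\begin{lemma}[cf.\ {\cite[\S 2]{Ching-Day}}]\label{lem:yoneda}
Let $d=h_{X_1}\wedge\cdots\wedge h_{X_n}$. Naturally and symmetrically in the $X_i$, the cross effect $\cro_nK(X_1,\dots,X_n)$ is equivalent to $\Map(d,K)$ for $K\in\sD$, and to $\map(\Si d,K)$ for $K\in\sE$. The canonical map from the cross effect to $K(X_1\vee\cdots\vee X_n)$ evaluates an operation on the $n$ inclusions $X_i\to X_1\vee\cdots\vee X_n$.
\end{lemma}

\begin{proof}
The functor $h_X$ is the cofiber of the map $(h_*)_+\to(h_X)_+$ induced by $X\to *$, and $(h_X)_+\wedge(h_Y)_+\simeq(h_{X\vee Y})_+$. Hence $d$ is the total cofiber of the cube with vertices $(h_{\bigvee_{i\notin T}X_i})_+$ and maps induced by collapsing summands. Map this cube into $K$ and apply the Yoneda lemma.
\end{proof}

\section{A tower modeling the derivatives of the identity}

\subsection{Reduced presheaves}
Let $\sA$ be the category of functors $\Phi\colon\sD^{\op}\to\Spt$ with $\Phi(*)\simeq *$. Define
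\[ y\colon\sD\to\sA,\qquad y(d)=\Si\Map(-,d), \]
where the mapping space is pointed by the zero map. The Yoneda lemma gives $\map(y(d),\Phi)\simeq\Phi(d)$.

\begin{proposition}\label{prop:A}
The category $\sA$ is a presentable tensor category for which $y$ is symmetric monoidal. There is a colimit-preserving tensor functor $L\colon\sA\to\sE$ with $Ly\simeq\Si$, and its right adjoint is given by $(RK)(d)=\map(\Si d,K)$.
\end{proposition}

\begin{proof}
Under Day convolution, $\Fun(\sD^{\op},\Spt)$ is the universal presentable tensor category receiving a symmetric monoidal functor from $\sD$, namely $y_+(d)=\Si_+\Map(-,d)$ \cite[\S\S 4.8.1, 4.8.2]{HA}. So $\Si\colon\sD\to\sE$ extends along $y_+$ to a colimit-preserving tensor functor.

The subcategory $\sA$ is the localization which kills $y_+(*)$. This localization sends $y_+(d)$ to the cofiber of $y_+(*)\to y_+(d)$, which is $y(d)$. It is symmetric monoidal by \cite[2.2.1.9]{HA}, because $y_+(*)\otimes y_+(d)\simeq y_+(*)$. The extension of $\Si$ kills $y_+(*)$, so it descends to the required functor $L$. The formula for $R$ follows from the Yoneda lemma.
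\end{proof}

\begin{definition}\label{def:P}
Applying $y$ to the pullback square defining $\Omega d$ gives a map $\Sigma\, y(\Omega d)\to y(d)$. Let $P\in\Pro(\sA)$ be the resulting tower
\[ P_0\leftarrow P_1\leftarrow P_2\leftarrow\cdots,\qquad P_k=\Sigma^k\,y(\Omega^kG). \]
\end{definition}

For $\Phi\in\sA$, define a symmetric multireduced functor by
\[ \Phi^{(n)}(X_1,\dots,X_n)=\Phi(h_{X_1}\wedge\cdots\wedge h_{X_n}). \]
By Lemma \ref{lem:yoneda}, for $d\in\sD$ and $K\in\sE$ we have natural equivalences
\begin{equation}\label{eq:examples}
y(d)^{(n)}\simeq\Si\cro_nd,\qquad (RK)^{(n)}\simeq\cro_nK.
\end{equation}

\begin{lemma}\label{lem:corep}
There is a $\Sigma_n$-equivariant equivalence, natural in $\Phi\in\sA$,
\[ \map(P^{\otimes n},\Phi)\simeq\ml\Phi^{(n)}(x,\dots,x). \]
\end{lemma}

\begin{proof}
Since $\Omega^kG=h_{\Sigma^kx}$ and $y$ is symmetric monoidal, we have
\[ \map(P_k^{\otimes n},\Phi)\simeq\Omega^{nk}\Phi^{(n)}(\Sigma^kx,\dots,\Sigma^kx). \]
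The pullback square defining $\Omega h_X$ is the image under $h$ of the pushout square defining $\Sigma X$. So the maps $P_{k+1}\to P_k$ induce exactly the transition maps in the definition of $\ml\Phi^{(n)}$. Now take the colimit over $k$. Each of these identifications respects permutation of the $n$ factors.
\end{proof}

\section{The operad structure and its comparison with \texorpdfstring{$\cO$}{O}}

\subsection{Proof of Theorem \ref{main}(a)}\label{sec:a}
By Section \ref{sec:end}, $\End(P)$ is an operad, and it is constructed from $\sC$ and $x$ alone. Theorem \ref{main}(a) is therefore the case $\sC=\AlgO$ of the following.

\begin{proposition}\label{prop:a}
For all $n\geq1$ there are $\Sigma_n$-equivariant equivalences
\[ \End(P)[n]\xrightarrow{\ \sim\ }\map(P^{\otimes n},P_0)\simeq\partial_n\Id_{\sC}, \]
the first of which is induced by the projection $P\to P_0$.
\end{proposition}

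\begin{proof}
Cross effects commute with $\Omega$, so \eqref{eq:examples} gives $P_l^{(n)}\simeq\Sigma^l\Si\Omega^l\cro_nG$. The map $P_{l+1}^{(n)}\to P_l^{(n)}$ is the $l$-fold suspension of the map in Lemma \ref{lem:stable}(iii), for $H=\Omega^l\cro_nG$. By Lemma \ref{lem:corep}, every map in the tower $\{\map(P^{\otimes n},P_l)\}_l$ is thus an equivalence. The limit of this tower is $\End(P)[n]$, by \eqref{eq:pro}. Its initial term is $\ml(\Si\cro_nG)(x,\dots,x)$, which is $\partial_n\Id_{\sC}$ by Proposition \ref{prop:formula}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}\label{sec:b}
Now let $\sC=\AlgO$ and $x=F(S)$, and regard $U$ as an object of $\sE$. Then $G=\Oi U$. The $\cO$-algebra structure on $U$ is a map of operads $\mu\colon\cO\to\End(U)$. We will apply Lemma \ref{lem:transfer} to the tensor functor $L\colon\Pro(\sA)\to\Pro(\sE)$ and the map
\[ f\colon LP\to LP_0=\Si\Oi U\xrightarrow{\ \varepsilon\ }U, \]
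where $\varepsilon$ is the counit. By adjunction, Lemma \ref{lem:corep} and \eqref{eq:examples}, the common target of $\alpha_n$ and $\beta_n$ is
\[ \map((LP)^{\otimes n},U)\simeq\map(P^{\otimes n},RU)\simeq\ml\cro_nU(x,\dots,x). \]

\medskip\noindent\emph{Step 1: $\alpha_n$ is an equivalence.}
This map is the composite
\[ \End(P)[n]\to\map(P^{\otimes n},P_0)\to\map(P^{\otimes n},RU), \]
where the second map is induced by the adjoint $P_0\to RU$ of $\varepsilon$. The first map is an equivalence by Proposition \ref{prop:a}.

Since $\Oi RU(d)\simeq\Map(d,\Oi U)=\Map(d,G)$, we have $P_0=y(G)\simeq\Si\Oi RU$ objectwise on $\sD$. Under this identification $P_0\to RU$ is the objectwise counit, because both maps correspond by the Yoneda lemma to the identity of $G$. By Lemma \ref{lem:corep}, the second map is therefore obtained by multilinearizing the counit $\Si\Oi\cro_nU\to\cro_nU$. It is an equivalence by Lemma \ref{lem:stable}(ii).

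Lemma \ref{lem:transfer} now provides a map of operads
\[ \cO\xrightarrow{\ \mu\ }\End(U)\xrightarrow{\ \tau\ }\End(P). \]
Since $\alpha_n\circ\tau[n]\simeq\beta_n$, it remains to show that $\beta_n\circ\mu[n]$ is an equivalence. As $f$ factors through $LP_0=\Si G$, this map factors as
\begin{equation}\label{eq:composite}
\cO[n]\xrightarrow{\ \iota\ }\map((\Si G)^{\otimes n},U)\simeq\cro_nU(x,\dots,x)\to\ml\cro_nU(x,\dots,x).
\end{equation}
Here $\iota$ is $\mu[n]$ followed by precomposition with $\varepsilon^{\otimes n}$, and the last map includes the initial stage of the colimit.

\medskip\noindent\emph{Step 2: the map $\iota$.}
The functor $F$ preserves coproducts. For finite spectra $Y_1,\dots,Y_n$, expanding $\cO\circ(Y_1\oplus\cdots\oplus Y_n)$ gives a natural splitting of $U(FY_1\vee\cdots\vee FY_n)$ into the summands
\[ H_m(Y_1,\dots,Y_n)=\big(\cO[|m|]\otimes Y_1^{\otimes m_1}\otimes\cdots\otimes Y_n^{\otimes m_n}\big)_{h(\Sigma_{m_1}\times\cdots\times\Sigma_{m_n})}, \]
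where $m=(m_1,\dots,m_n)$ with $m_i\geq0$ and $|m|=\sum_i m_i$. Collapsing $Y_i$ projects away from the summands with $m_i>0$. Hence
\begin{equation}\label{eq:split}
\cro_nU(FY_1,\dots,FY_n)\simeq\bigoplus_{m_1,\dots,m_n\geq1}H_m(Y_1,\dots,Y_n).
\end{equation}

Take all $Y_i=S$. By Lemma \ref{lem:yoneda}, the composite of $\iota$ with the split inclusion $\cro_nU(x,\dots,x)\to UF(S^{\oplus n})$ applies the operations $\cO[n]$ to the $n$ generators of the free algebra $F(S^{\oplus n})$. By the unit axiom for $\cO$, this is the inclusion of the summand $H_{(1,\dots,1)}(S,\dots,S)=\cO[n]$. So $\iota$ is the inclusion of that summand in \eqref{eq:split}.

\medskip\noindent\emph{Step 3: the other summands disappear.}
Since $F$ preserves the pushout squares defining suspensions, we may multilinearize \eqref{eq:split} in the variables $Y_i$, one summand at a time. The functor $H_{(1,\dots,1)}$ is exact in each variable, so $H_{(1,\dots,1)}\to\ml H_{(1,\dots,1)}$ is an equivalence. Every other summand has $|m|>n$. As $\ml$ commutes with homotopy orbits, $\ml H_m(S,\dots,S)$ is the homotopy orbit spectrum of an action on
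\[ \cO[|m|]\otimes\colim_k\,\Omega^{nk}(S^k)^{\otimes|m|}\simeq\cO[|m|]\otimes\colim_k\,S^{(|m|-n)k}. \]
A sequential colimit of spheres whose dimensions tend to infinity is contractible, so $\ml H_m(S,\dots,S)\simeq *$.

Thus \eqref{eq:composite} is an equivalence for all $n\geq1$, and $\tau\mu\colon\cO\to\End(P)=\partial_*\Id_{\AlgO}$ is an equivalence of operads. \qed

\begin{remark}\label{rem:natural}
We close with two comments on naturality. First, the operad $\End(P)$ depends on $x$ only through $\Si_{\sC}x$, which is the datum already needed to regard the derivatives as spectra. Indeed, for compact $x$ and $x'$, an equivalence $\Si_{\sC}x\simeq\Si_{\sC}x'$ comes from an equivalence $\Sigma^kx\simeq\Sigma^kx'$ for some $k$, and then the two towers agree from stage $k$ on.

Second, let $\cO\to\cO'$ be a map of operads, and view $\sD$ and $\sE$ as categories of functors on $\AlgO$ that preserve filtered colimits. Precomposition with the restriction functor $\mathsf{Alg}_{\cO'}\to\AlgO$ is symmetric monoidal, commutes with $\Omega$, $\Si$ and $\Oi$, and takes $U$ to the forgetful functor $U'$. It therefore takes $(P,U,f)$ to the corresponding triple for $\cO'$. This yields a map of operads $\partial_*\Id_{\AlgO}\to\partial_*\Id_{\mathsf{Alg}_{\cO'}}$, which the equivalences $\tau\mu$ identify with $\cO\to\cO'$.
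\end{remark}

\begin{thebibliography}{99}

\bibitem{Arakawa} K.~Arakawa, \emph{On the equivalence of Brantner's and Chu--Haugseng's approaches to enriched $\infty$-operads}, arXiv:2603.23019.

\bibitem{AC-chain} G.~Arone and M.~Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque \textbf{338} (2011).

\bibitem{AC-cross} G.~Arone and M.~Ching, \emph{Cross-effects and the classification of Taylor towers}, Geom. Topol. \textbf{20} (2016).

\bibitem{BasMan} M.~Basterra and M.~A.~Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. \textbf{249} (2005).

\bibitem{BM} C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem{BB-chain} M.~Blans and T.~Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv:2410.20504.

\bibitem{BB-product} M.~Blans and T.~Blom, \emph{The product rule in Goodwillie calculus}, arXiv:2608.25682.

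\bibitem{Brantner} L.~Brantner, \emph{The Lubin--Tate theory of spectral Lie algebras}, Ph.D. thesis, Harvard University, 2017.

\bibitem{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem{Ching-bar} M.~Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. \textbf{9} (2005).

\bibitem{Ching-Day} M.~Ching, \emph{Infinity-operads and Day convolution in Goodwillie calculus}, J. Lond. Math. Soc. \textbf{104} (2021); arXiv:1801.03467.

\bibitem{CH} H.~Chu and R.~Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. \textbf{361} (2020).

\bibitem{Clark} D.~A.~Clark, \emph{On the Goodwillie derivatives of the identity in structured ring spectra}, arXiv:2004.02812.

\bibitem{Goo} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003).

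\bibitem{HH} J.~E.~Harper and K.~Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. \textbf{17} (2013).

\bibitem{Haugseng} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv:1909.10042.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Mandell} M.~A.~Mandell, \emph{Operads and operadic algebras in homotopy theory}, arXiv:1912.13047.

\bibitem{Per} L.~A.~Pereira, \emph{Goodwillie calculus and algebras over a spectral operad}, Ph.D. thesis, MIT, 2013.

\bibitem{Yeakel} S.~Yeakel, \emph{A monoidal model for multilinearization}, arXiv:1706.06915.

\end{thebibliography}

\end{document}
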